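\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Matrix units in the continuous ring of a lamplighter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a countable group $\Gamma$ one associates a continuous ring $c(\Gamma)$,
the rank completion of the $*$-regular closure of $\C\Gamma$. Elek proved that
$c(\Z_2\wr H)$ is von Neumann's continuous ring for every countably infinite
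amenable group $H$. We give a short proof of this theorem that starts from
F{\o}lner's condition and writes down a dense chain of matrix algebras of
dyadic sizes. It needs no orbit equivalence theorem, no tiling or Rokhlin
lemma, no approximation theorem for ranks and no uniqueness theorem for
continuous rings.
\end{abstract}

\tableofcontents

\section{Introduction}
A unital $*$-algebra is $*$-regular if the equation $axa=a$ has a solution for
each $a$, and $aa^*=0$ holds only for $a=0$. The basic example is
$\Mat_{k\times k}(\C)$. Dividing the rank of a matrix by $k$, we get a
\emph{rank function} on it, that is, a map $\rk$ into $[0,1]$ such that
\begin{itemize}
\item $\rk(1)=1$, and $\rk(a)=0$ if and only if $a=0$,
\item $\rk(a+b)\leq\rk(a)+\rk(b)$, with equality for orthogonal idempotents,
\item $\rk(ab)\leq\min\{\rk(a),\rk(b)\}$ and $\rk(a^*)=\rk(a)$.
\end{itemize}
All distances, limits and closures in algebras refer to the metric $\rk(a-b)$.
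Addition, multiplication and the involution are uniformly continuous in this
metric. We are concerned with two complete algebras.

\vskip 0.1in
\noindent
{\bf Example 1.} The maps $A\mapsto\diag(A,A)$ in the chain
\begin{equation}\label{chain}
\C\to\Mat_{2\times 2}(\C)\to\Mat_{4\times 4}(\C)\to\cdots
\end{equation}
are isometric. The completion of the direct limit is von Neumann's simple
continuous ring $\cM$. Like every rank completion of a regular ring, it is
regular (\cite{goodearl}, Theorem 19.6).

\vskip 0.1in
\noindent
{\bf Example 2.} Let $\Gamma$ be a countable group and let $\cN(\Gamma)$ be
its von Neumann algebra. The trace $\tr$ of an element of
$\C\Gamma\subset\cN(\Gamma)$ is its coefficient at the identity. The operators
affiliated with $\cN(\Gamma)$ form a $*$-regular algebra $U(\Gamma)$
\cite{berberian}. It carries a rank function that agrees with $\tr$ on
projections, and it is complete (\cite{thom}, see also \cite{elek}, Section 1).

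\vskip 0.1in
\noindent
By a result of Linnell and Schick \cite{linnellschick}, among the $*$-regular
subalgebras of $U(\Gamma)$ that contain $\C\Gamma$ there is a least one,
$\cA(\Gamma)$. Its completion, or equivalently its closure in $U(\Gamma)$, is
denoted by $c(\Gamma)$. We give a new proof of the following theorem.

\begin{theorem}[Elek \cite{elek}]\label{t1}
For every countably infinite amenable group $H$ there is a rank preserving
isomorphism of $*$-algebras $c(\Z_2\wr H)\cong\cM$.
\end{theorem}

\noindent
We know of two earlier approaches.
\begin{itemize}
\item Elek replaces the Bernoulli shift of $H$ by the odometer, using the
orbit equivalence theorem of Ornstein and Weiss \cite{ornstein}, which rests on
quasitilings and on Dye's theorem \cite{dye}. He then proves a rank version of
a theorem of Feldman and Moore \cite{feldman}, and computes the ring of the
odometer through an analogue of L\"uck's Approximation Theorem \cite{lueck}.
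\item Ara and Claramunt \cite{crossed} treat crossed products by $\Z$ over
arbitrary fields, and in particular the case $H=\Z$. They construct
approximating algebras from first return towers, and identify the completion
by their uniqueness theorem for $\cM$ \cite{unique}. See Jiang \cite{jiang}
for a recent uniqueness theorem over general coefficient rings.
\end{itemize}
Apart from the facts above, which belong to the definition of the two rings,
we quote only F{\o}lner's criterion. From one F{\o}lner set we obtain a rule,
depending on finitely many lamps, that gives each lamp configuration a centre
in its orbit. Sorting the configurations by the position of the centre and by
the lamps seen from there, we cut the configuration space into cylinders of
\emph{equal} measure. These are the diagonal units of a full matrix algebra,
and their number is automatically a power of two. The same can be done inside
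any cylinder, so by iteration we get a subchain of (\ref{chain}) itself. No
remainders appear and no matrix units have to be perturbed.

Three ideas in the proof are borrowed. Lemma \ref{match} is the classical
exhaustion argument for equivalence of sets in the sense of Hopf \cite{hopf}.
Proposition \ref{centre} is a form of the hyperfiniteness of the Bernoulli
shift \cite{ornstein}, which we prove by Broder's min-hash trick
\cite{broder,minwise}. Centre maps defined by shared priorities are also used
by Elliott and Niu \cite{elliottniu}, and another short route to
hyperfiniteness is due to Marks \cite{marks}. Finally, enlarging a matrix
algebra by working in one of its corners goes back to Murray and von Neumann
\cite{murray}, and is familiar from proofs of Dye's theorem.

\section{The Algebra of Local Functions}
From now on $H$ is a countably infinite amenable group, $\Gamma=\Z_2\wr H$,
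and $\cR$ is the closure of $\C\Gamma$ in $U(\Gamma)$. Thus $\cR$ is a complete
$*$-algebra. Let $X=\{0,1\}^H$, with the uniform product measure $\mu$ and the
measure preserving action $(hx)(g)=x(h^{-1}g)$.

Let $K\subset H$ be finite. A map on $X$ is \emph{$K$-local} if it depends only
on $x|_K$, and \emph{local} if it is $K$-local for some finite $K$. We use the
same words for a set $U$ when they apply to $1_U$. A \emph{$K$-cylinder} is a
set obtained by prescribing $x|_K$. It has measure $2^{-|K|}$, and its translate
by $h$ is an $hK$-cylinder. The space $X$ is the $\emptyset$-cylinder. Since $H$
is infinite, any finite subset of $H$ can be moved off any other one by a left
translation, and also by a right translation.

The group $\Gamma$ is generated by $H$ and the commuting involutions $t_g$,
$g\in H$, where $ht_gh^{-1}=t_{hg}$. As usual, we identify $t_g$ with the
function $x\mapsto(-1)^{x(g)}$. The products of distinct $t_g$, $g\in K$, form a
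basis of the $K$-local functions, and each nonempty product has both trace and
integral zero. So the group algebra of $\bigoplus_H\Z_2$ becomes the
$*$-algebra of local functions, and $\tr$ becomes the integral. Consequently,
$\C\Gamma$ is spanned by the elements $h1_U$, where $h\in H$ and $U$ is local,
and
$$h1_Uh^{-1}=1_{hU}\,,\qquad \rk(h1_U)=\rk(1_U)=\mu(U)\,.$$

\begin{lemma}\label{match}
If $U$ and $V$ are local sets of the same measure, then there exists
$w\in 1_V\cR 1_U$ such that $w^*w=1_U$ and $ww^*=1_V$.
\end{lemma}
\begin{proof}
Put $U_0=U$, $V_0=V$, and suppose that $U_n,V_n$ are local sets of the same
measure $m_n$. Choose $h_n\in H$ so that $h_nU_n$ and $V_n$ depend on disjoint
sets of coordinates. By independence, $A_n=U_n\cap h_n^{-1}V_n$ has measure
$m_n^2$. Let
$$U_{n+1}=U_n\setminus A_n\,,\qquad V_{n+1}=V_n\setminus h_nA_n\,.$$
Then $m_{n+1}=m_n-m_n^2$, so $m_n\to 0$. The sets $A_k$ are pairwise disjoint,
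and so are the sets $h_kA_k$. Hence the elements
$w_n=\sum_{k<n}h_k1_{A_k}\in 1_V\cR1_U$ satisfy
$$w_n^*w_n=1_U-1_{U_n}\,,\qquad w_nw_n^*=1_V-1_{V_n}\,.$$
Since $\rk(w_l-w_n)\leq m_n$ for $l>n$, we can take $w=\lim w_n$.
\end{proof}

\section{F{\o}lner Sets and Centres}
Amenability enters the proof only in this section, through F{\o}lner's
criterion \cite{folner}: for every finite $S\subset H$ and $\delta>0$ there is a
finite nonempty $F\subset H$ such that $|F\triangle Fs|<\delta|F|$ for all
$s\in S$. In the next proposition one should think of the point $z(x)x$ as the
centre of $x$. If $z(sx)s=z(x)$, then $x$ and $sx$ have the same centre.

\begin{propo}\label{centre}
For every finite $S\subset H$ and $\e>0$ there is a local map $z:X\to H$ such
that
$$\mu(\{x\mid z(sx)s\neq z(x)\})<\e\quad\mbox{for all } s\in S\,.$$
\end{propo}
\begin{proof}
Take $F$ as above with $\delta=\e/2$, and let $L=F\cup FS$. Choose $n$ with
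$|L|^22^{-n}<\e/2$, and then $d_1,\dots,d_n\in H$ so that the sets $L^{-1}d_k$
are pairwise disjoint. Define the label of $x$ by
$$\ell(x)=\sum_{k=1}^n2^{-k}x(d_k)\,.$$
The label $\ell(gx)$ reads the coordinates $g^{-1}d_1,\dots,g^{-1}d_n$ of $x$.
Thus the random variables $\ell(gx)$, $g\in L$, are independent and uniformly
distributed on the same $2^n$ values. Let $z(x)$ be the element of $F$ at which
$g\mapsto\ell(gx)$ is smallest, ties being broken by a fixed ordering of $F$.
Then $z$ is local, and $z(sx)s$ minimizes the same function $g\mapsto\ell(gx)$
on the set $Fs$.

Fix $s\in S$. The probability of a tie among the labels $\ell(gx)$, $g\in L$, is
at most $|L|^22^{-n}$. Given that there is no tie, the position of the minimum
over $F\cup Fs$ is uniformly distributed on $F\cup Fs$, by symmetry. If this
position lies in $F\cap Fs$, then it equals both $z(x)$ and $z(sx)s$. Therefore
\[
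\mu(\{x\mid z(sx)s\neq z(x)\})\leq
\frac{|L|^2}{2^n}+\frac{|F\triangle Fs|}{|F\cup Fs|}<\e\,.\qedhere
\]
\end{proof}

\section{Frames}
It is convenient to produce matrix units from partial isometries with a common
range.

\begin{defin}
Let $B$ and $Q$ be cylinders. A frame of size $N$ from $B$ to $Q$ is a family
$v=(v_1,\dots,v_N)$ in $1_Q\cR1_B$ such that
\begin{itemize}
\item $v_iv_j^*=\delta_{ij}1_Q$ for all $i,j$,
\item $\sum_iv_i^*v_i=1_B$.
\end{itemize}
The linear span of the elements $e_{ij}=v_i^*v_j$ is denoted by $M(v)$.
\end{defin}

\begin{lemma}\label{frames}
Let $u$ be a frame of size $N$ from $X$ to $B$, and let $v$ be a frame from $B$
to $Q$.
\begin{description}
\item[(i)] The map $(a_{ij})\mapsto\sum a_{ij}u_i^*u_j$ is a rank preserving
$*$-isomorphism from $\Mat_{N\times N}(\C)$ onto $M(u)$.
\item[(ii)] The products $v_ku_i$ form a frame $vu$ from $X$ to $Q$, and
$u_i^*M(v)u_j\subset M(vu)$ for all $i,j$.
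\item[(iii)] $M(u)\subset M(vu)$. If the pairs $(k,i)$ are ordered
lexicographically, this inclusion is $A\mapsto\diag(A,\dots,A)$.
\end{description}
\end{lemma}
\begin{proof}
The elements $e_{ij}=u_i^*u_j$ satisfy $e_{ij}e_{kl}=\delta_{jk}e_{il}$,
$e_{ij}^*=e_{ji}$ and $\sum e_{ii}=1$, so the map in (i) is a unital
$*$-isomorphism. As $e_{jj}=e_{ji}e_{ii}e_{ij}$, all the $e_{ii}$ have the same
rank, which must be $1/N$. Up to invertible factors on both sides, a matrix of
ordinary rank $r$ is $e_{11}+\dots+e_{rr}$, so its rank in $\cR$ is $r/N$. This
proves (i). Parts (ii) and (iii) are read off from the identities
\begin{gather*}
(v_ku_i)(v_lu_j)^*=\delta_{ij}\delta_{kl}1_Q\,,\qquad
(v_ku_i)^*(v_lu_j)=u_i^*(v_k^*v_l)u_j\,,\\
\sum_k(v_ku_i)^*(v_ku_j)=u_i^*u_j\,.\qedhere
\end{gather*}
\end{proof}

\section{Approximation by Matrix Algebras}
The main step is the construction of a frame on a prescribed cylinder.

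\begin{propo}\label{main}
Let $B$ be a cylinder, let $T\subset1_B\cR1_B$ be finite and let $\e>0$. Then
there is a frame $v$ from $B$ to some cylinder, of size $2^k$ for some
$k\geq1$, such that every element of $T$ is within $\e$ of $M(v)$.
\end{propo}

\noindent
Before proving it, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t1}]
Enumerate $\Gamma$ as $\gamma_1,\gamma_2,\dots$. We define frames $u^{(n)}$ from
$X$ to cylinders, starting with the frame $u^{(0)}=(1)$ from $X$ to $X$. Suppose
that $u=u^{(n-1)}$ is a frame of size $N$ from $X$ to $B$. Apply Proposition
\ref{main} with
$$T=\{u_i\gamma_mu_j^*\mid i,j\leq N,\ m\leq n\}\,,\qquad\e=\frac1{nN^2}\,,$$
and put $u^{(n)}=vu$. Since $\gamma_m=\sum_{i,j}u_i^*(u_i\gamma_mu_j^*)u_j$,
Lemma \ref{frames}(ii) shows that $\gamma_1,\dots,\gamma_n$ are within $1/n$ of
$M(u^{(n)})$.

The sizes of our frames are strictly increasing powers of two. By Lemma
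\ref{frames}, the chain $M(u^{(0)})\subset M(u^{(1)})\subset\cdots$, with its
rank and involution, is a copy of a cofinal subchain of (\ref{chain}). The
closure of its union is a closed subalgebra of $\cR$ containing $\Gamma$, so it
is $\cR$. Passing to completions, we get a rank preserving $*$-isomorphism
$\cM\cong\cR$. In particular $\cR$ is a regular $*$-subalgebra of $U(\Gamma)$,
hence it is $*$-regular. Thus $\C\Gamma\subset\cA(\Gamma)\subset\cR$, and taking
closures gives $c(\Gamma)=\cR\cong\cM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The algebra $1_B\,\C\Gamma\,1_B$ is dense in $1_B\cR1_B$. It is spanned by the
elements $1_B\,s1_W\,1_B=s1_{W\cap B\cap s^{-1}B}$, where $s\in H$ and $W$ is
local. So there are $s_1,\dots,s_m\in H$ and local sets
$U_j\subset B\cap s_j^{-1}B$ such that every element of $T$ is within $\e/2$ of
the span of the $s_j1_{U_j}$. Let $z$ be given by Proposition \ref{centre} for
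$\{s_1,\dots,s_m\}$ and $\e/(2m)$, and consider the local sets
$$V_j=\{x\in U_j\mid z(s_jx)s_j=z(x)\}\,.$$
Then $\rk(s_j1_{U_j}-s_j1_{V_j})<\e/(2m)$. As scalars do not increase the rank,
every element of $T$ is within $\e$ of the span of the $s_j1_{V_j}$. We
construct a frame $v$ for which $M(v)$ contains all the $s_j1_{V_j}$.

\vskip 0.1in
\noindent
{\bf The cells.} Choose a finite set $K_0\subset H$ such that $z$, $B$ and all
the $V_j$ are $K_0$-local. The set $z(X)$ is finite, so there is a finite set
$K\supset z(X)K_0$ with $2^{-|K|}<\mu(B)$. If $g\in z(X)$ and $C$ is a
$K$-cylinder, then $g^{-1}C$ is a $g^{-1}K$-cylinder and $g^{-1}K\supset K_0$.
Hence
\begin{equation}\label{constant}
z,\ 1_B,\ 1_{V_1},\dots,1_{V_m}\ \mbox{ are constant on } g^{-1}C\,.
\end{equation}
The \emph{type} of $x\in X$ is the pair $(g,C)$, where $g=z(x)$ and $C$ is the
$K$-cylinder containing the centre $gx$. Let $I$ be the set of types of points
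of $B$. By (\ref{constant}), for $(g,C)\in I$ the set of all points of type
$(g,C)$ is exactly $g^{-1}C$, and it lies in $B$. We call these sets
\emph{cells}. Thus
$$B=\bigsqcup_{(g,C)\in I}g^{-1}C\,,$$
and each $V_j$ is a union of cells. Every cell has measure $2^{-|K|}$ and $B$ is
a cylinder, so $|I|=2^{|K|}\mu(B)$ is a power of two greater than one.

\vskip 0.1in
\noindent
{\bf The frame.} Fix a $K$-cylinder $Q$. For each $K$-cylinder $C$, Lemma
\ref{match} provides $w_C\in1_Q\cR1_C$ with $w_C^*w_C=1_C$ and $w_Cw_C^*=1_Q$.
Put
$$v_{g,C}=w_C\,g\in1_Q\cR1_{g^{-1}C}\,,\qquad(g,C)\in I\,.$$
Then $v_{g,C}v_{g,C}^*=1_Q$ and $v_{g,C}^*v_{g,C}=1_{g^{-1}C}$. Since the cells
partition $B$, these elements form a frame $v$ of size $|I|$ from $B$ to $Q$.

Finally, fix $j$ and write $s=s_j$. Let $x\in V_j$ have type $(g,C)$. Then
$sx\in B$ and $z(sx)=gs^{-1}$, so $sx$ also has centre $gx$, and its type is
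$(gs^{-1},C)$. In particular $(gs^{-1},C)\in I$, and
$$s1_{g^{-1}C}=sg^{-1}\,w_C^*w_C\,g=v_{gs^{-1},C}^*\,v_{g,C}\in M(v)\,.$$
Summing over the cells contained in $V_j$, we obtain $s_j1_{V_j}\in M(v)$.
\end{proof}

\end{document}
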